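# The Hamiltonian constraint with unscaled matter: the second solution and the number of branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgarte, Ó Murchadha and Pfeiffer found two branches of solutions of the Hamiltonian constraint for a star of constant, unscaled density, and asked how general this behavior is. We prove that on any maximal, asymptotically flat, Yamabe-positive background there is a critical density amplitude, with no solution above it and exactly one at it. For every smaller amplitude there are at least two solutions, provided the density $\rho$ is Hölder continuous with exponent greater than $1/2$ at its maximum. No symmetry is needed, and the exponent is sharp. For spherical stars with $\rho^{-1/4}$ convex we prove that there are exactly two solutions, and that the ADM energy increases along the whole solution curve. This count is not generic: there are open sets of densities with arbitrarily many solutions, and a star with a sharp central cusp can have infinitely many.

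## I. Introduction

Initial data for Einstein's equations must satisfy four constraints. Conformal decompositions turn these into elliptic equations whose coefficients are chosen freely, and one would like that choice to determine the solution. It does not always do so. Pfeiffer and York [1] computed two solutions of the extended conformal thin-sandwich equations for the same free data. The two merge at a critical amplitude, and at small amplitude one of them contains a black hole.

Baumgarte, Ó Murchadha and Pfeiffer ([2], hereafter BMP) attributed this to a term whose sign obstructs the maximum principle. They studied the Hamiltonian constraint with an unscaled matter density, which has the same defect [3], and found both branches explicitly for a constant-density star. For other spherical densities they proved non-existence at large amplitude and derived the behavior near a critical point, assuming that one exists. They conjectured a second branch. They left open whether it extends to zero amplitude, whether further critical points occur, and whether having exactly two solutions is generic.

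Walsh [4] constructed the second branch locally, again assuming a critical solution. Holst and Kungurtsev [5] followed the constant-density solutions numerically. On closed manifolds with smooth coefficients, two solutions of the Lichnerowicz equation were obtained by Ma and Wei [6] and by Premoselli [7], who also identified a sharp threshold when the coefficient of $\psi^5$ is strictly positive. For constant density on a bounded domain the problem is classical [8–10]. These results do not cover a star of variable density on an asymptotically flat slice.

Here we answer the questions of BMP for densities $\lambda\rho$ with a fixed profile $\rho$ and a variable amplitude $\lambda$.

- For spherical stars with $\rho^{-1/4}$ convex there are exactly two branches, and the ADM energy labels the solutions uniquely (Theorem 1).
- Smooth, monotone stars can have arbitrarily many branches, and their solutions survive perturbation (Theorem 2).
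- A central cusp of exponent $\alpha\le 1/2$ removes the second solution at small amplitude. For $\alpha<1/2$ it produces infinitely many solutions at another amplitude (Theorem 3).
- Without any symmetry the critical solution always exists. A second solution exists at every smaller amplitude if the maximum of $\rho$ is flatter than such a cusp (Theorem 4).

The main new tool is a Pohozaev identity built from a tangent line of $\rho^{-1/4}$, which gives the exact count. Theorem 4 adapts the methods of Crandall and Rabinowitz [9] and of Brezis and Nirenberg [10].

Section II sets up the equation. Section III treats spherical stars, Section IV treats general data, and Section V discusses the results.

## II. The constraint on a maximal slice

We write $g_{ij}=\psi^4\tilde g_{ij}$ and $K^{ij}=\psi^{-10}\tilde A^{ij}$, with $K=0$. The momentum constraint then decouples in the standard conformal method, and we regard its solution $\tilde A^{ij}$ as given.

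The slice is a complete, connected three-manifold without boundary and with one asymptotically flat end. The metric $\tilde g_{ij}$ is smooth, and $\tilde g_{ij}-\delta_{ij}$ falls off with a power greater than $1/2$, with corresponding fall-off of its derivatives. We assume that the Yamabe class is positive, so that we may choose $\tilde R=0$ [11]. The Hamiltonian constraint with energy density $\lambda\rho$, $\lambda>0$, is
$$
\nabla^2\psi+F(\psi)=0,\qquad F(\psi)=a\psi^{-7}+\lambda k\psi^5,\qquad \psi\to1\ \text{at infinity}. \tag{1}
$$
Here $\nabla$ belongs to $\tilde g_{ij}$, $a=\tilde A^{ij}\tilde A_{ij}/8$ and $k=2\pi\rho$. We assume that $a$ and $k$ are measurable, that $k$ is not almost everywhere zero, and that
$$
0\le a,\,k\le C(1+r)^{-q},\qquad q>3 .
$$
A solution is a positive continuous function that satisfies (1) weakly.

We use three standard facts.

1. If $|f|\le C(1+r)^{-q}$, then $\nabla^2w=-f$ has a unique decaying solution $w=Tf$. It is $C^1$, and $T$ has a positive kernel. The expansion $Tf=(4\pi r)^{-1}\int f+o(1/r)$ may be differentiated once. The map $\phi\mapsto T(f\phi)$ is compact in the supremum norm. See, e.g., [12].

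2. Let $H$ be the completion of $C_c^\infty$ in the norm $\|w\|^2=\int|\nabla w|^2$. It contains the functions $Tf$ and embeds in $L^6$. For $1\le j<6$ it embeds compactly in $L^j$ with weight $(1+r)^{-q}$.

3. An $H^1_{\rm loc}$ solution of $\nabla^2w+Vw=0$ with $V\in L^{3/2}_{\rm loc}$ lies in $L^j_{\rm loc}$ for all finite $j$. The estimate is uniform on unit balls where the $L^{3/2}$ norm of $V$ is small [13]. Hence a weak solution of (1) with $\psi\ge1$ and $\psi-1\in H$ is bounded, and is a solution in our sense.

Equation (1) is thus equivalent to $\psi=1+TF(\psi)$, and every solution exceeds one. We call a solution *critical* if $\nabla^2w+F'(\psi)w=0$ has a non-zero decaying solution. By the implicit function theorem, a non-critical solution persists under small changes of $\lambda$, and under changes of $a$ and $k$ that are small in the norm $\sup(1+r)^q|\cdot|$.

## III. Spherical stars

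In this section the background is flat $\mathbb R^3$, $a=0$, and $k=k(r)$ is non-increasing, with $k_0=k(0^+)$.

### A. The solution curve

We first show that all solutions are spherical and lie on a single curve.

For the symmetry we use moving planes in integral form [14]. For $t>0$ let $x^t$ be the reflection of $x$ in the plane $x_1=t$, and put $w_t(x)=\psi(x)-\psi(x^t)$ on $x_1>t$. With $G_t>0$ the Green function of this half-space,
$$
w_t(x)=\lambda\int_{y_1>t}G_t(x,y)\,\big[(k\psi^5)(y)-(k\psi^5)(y^t)\big]\,dy. \tag{2}
$$
Since $k(y)\le k(y^t)$, the positive part of $w_t$ obeys $\sup w_t^+\le\eta_t\sup w_t^+$, where
$$
\eta_t=5\lambda(\max\psi)^4\sup T\big(k\,1_{\{w_t>0\}}\big).
$$
For large $t$ we have $\eta_t<1$, and so $w_t\le0$.

Suppose that $w_t\le0$ for all $t\ge t_0>0$. At $t_0$ the bracket in (2) is non-positive. It does not vanish almost everywhere, because $k$ is not symmetric about that plane. Hence $w_{t_0}<0$. Dominated convergence and $\sup|Tf|\le C(\|f\|_{L^1}+\|f\|_{L^2})$ then give $\eta_t\to0$ as $t\to t_0$, so the plane can be moved further. Therefore $w_0\le0$. This holds in every direction, and $\psi$ is spherical.

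Now put $v=\lambda^{1/4}\psi$ and $s=v(0)$. Then $\nabla^2v+kv^5=0$, or
$$
v(r)=s-\int_0^r kv^5\,t\,(1-t/r)\,dt. \tag{3}
$$
With a prime for $d/dr$, define
$$
u=rv,\qquad p=u',\qquad m=-r^2v'=u-rp,\qquad Y=r^3v^6 .
$$
From $p'=-krv^5$ and $m'=kr^2v^5$ we obtain
$$
3(mp)'=kY',\qquad 3(m^2)'=3kY-krY'. \tag{4}
$$
The first relation integrates to the usual Pohozaev identity,
$$
3mp=kY+\int_0^rY\,|dk|. \tag{5}
$$

Start from any $s>0$. While $v$ is positive, so is $m$, and (5) gives $p>0$. Thus $u$ increases and $v$ never vanishes. At infinity $v$ and $p$ have a common limit $\varepsilon(s)$, and $m$ has a limit $m_\infty(s)$, with
$$
3\varepsilon m_\infty=\int_0^\infty Y\,|dk|>0,\qquad \varepsilon\le v\le\varepsilon+\frac{m_\infty}{r}. \tag{6}
$$
The pairs $(\lambda,\psi)$ solving (1) therefore correspond one-to-one to the values $s>0$:
$$
\lambda=\varepsilon^4,\qquad \psi=v/\varepsilon,\qquad E=2m_\infty/\varepsilon,
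$$
where $E$ is the ADM energy.

Since $rk$ and $r^2k$ are integrable, (3) shows that $v$, $p$ and $m$ depend smoothly on $s$, uniformly in $r$. If $d\varepsilon/ds=0$, then $\partial_sv$ decays and the solution is critical.

As $s\to0$ we have $\varepsilon=s+O(s^5)$ and $E=O(s^4)$. As $s\to\infty$, rescaling (3) gives
$$
s^{-1}v(r/s^2)\to(1+k_0r^2/3)^{-1/2}\quad\text{locally in }C^1. \tag{7}
$$

### B. Stars with exactly two branches

Let $R_*\le\infty$ be the radius of the star.

**Theorem 1.** *Suppose that $\rho^{-1/4}$ is convex on $[0,R_*)$.*

*(a) The function $\lambda(s)$ has a single stationary point, a non-degenerate maximum $\lambda_c$. Equation (1) has exactly two solutions for $0<\lambda<\lambda_c$, one for $\lambda=\lambda_c$, and none for $\lambda>\lambda_c$.*

*(b) The energy $E$, and $\psi$ at every point, increase strictly with $s$. If $\rho'(0)=0$, then $E$ takes every positive value exactly once.*

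*(c) An apparent horizon is present for large $s$. Once present, it remains for all larger $s$.*

The hypothesis holds for every log-concave profile, including constant density, Gaussians and $(1-r^2/R_*^2)^n$ with $n>0$. It also holds for $(1+r^2)^{-n}$ with $n\ge2$.

We study the relative change $f=\partial_s\ln v$ and put $W=-u^2f'$. Differentiating with respect to $s$ gives
$$
W'=4kr^2v^6f,\qquad \partial_sp=fp-\frac Wu,\qquad \partial_sm=fm+\frac Wv . \tag{8}
$$
Since $W(0)=0$ and $f(0)=1/s$, $W$ is positive near the center. The key claim is
$$
W(r)>0\quad\text{for all }r>0,\qquad W(\infty)>0. \tag{9}
$$

Suppose that this fails. As $W$ is constant outside the star, there is a first radius $R_0\le R_*$, possibly infinite, at which $W$ tends to zero. On $(0,R_0)$ the function $f$ decreases strictly. By the first equation in (8) it changes sign, so its limit $c$ at $R_0$ is negative. Consequently $3f-c$ has exactly one zero $r_1$ in $(0,R_0)$. It is positive before $r_1$ and negative after it.

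Let $h=k^{-1/4}$, and let $\ell=\ell_0+\ell_1r$ be a supporting line of $h$ at $r_1$. Thus $\ell\le h$, $\ell(r_1)=h(r_1)$ and $\ell_1\ge0$. Combining the two identities (4), we find for $R<R_0$
$$
3m(\ell_0p-\ell_1m)\big|_{R}=\ell kY\big|_R+\int_0^R\omega Y\,dr, \tag{10}
$$
where
$$
\omega=-\ell k'-4\ell_1k=4h^{-5}(\ell h'-\ell_1h).
$$

Convexity fixes the sign of $\omega$. For $r<r_1$ we have $\ell\le h$ and $0\le h'\le\ell_1$, so $\omega\le0$. For $r>r_1$ we have $h(r)\le h(r_1)+h'(r)(r-r_1)$, so
$$
\ell h'-\ell_1h\ge h(r_1)\,(h'-\ell_1)\ge0 .
$$
Hence $(3f-c)\,\omega\le0$ almost everywhere on $(0,R_0)$.

We apply $\partial_s-2c$ to (10), keeping $\ell$ fixed. Since $\partial_sY=6fY$, the result is
$$
\begin{aligned}
&\tfrac32\Big[(\partial_sm-cm)(\ell_0p-2\ell_1m)+\ell_0m\,(\partial_sp-cp)\Big]_R\\
&\qquad=(3f-c)\,\ell kY\big|_R+\int_0^R(3f-c)\,\omega Y\,dr .
\end{aligned}\tag{11}
$$
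By (8), the left side tends to zero as $R\to R_0$. For $R>r_1$ both terms on the right are non-positive, so each tends to zero.

The integral then forces $\omega=0$ almost everywhere, which means that $h=\ell$ on $(r_1,R_0)$. The boundary term becomes $(3f-c)(R/\ell)^3v^6$. This does not tend to zero, because $3f-c\to2c<0$, $v\ge\varepsilon$, and $R/\ell$ is bounded away from zero. The contradiction proves (9).

**Monotonicity.** Let $\gamma=-rv'/v$. From (8) and (9),
$$
\partial_s\ln\psi=f-f(\infty)>0,\qquad \frac{dE}{ds}=\frac{2W(\infty)}{\varepsilon^2}>0,\qquad \partial_s\gamma=-rf'>0. \tag{12}
$$
Put $r_s=4/(\sqrt{k_0}\,s^2)$. By (7), $\gamma(r_s)\to16/19$ as $s\to\infty$. Since $\gamma$ increases with $s$ at each fixed radius, there is a fixed $r_2>0$ such that $\gamma\ge3/4$ on $[r_s,r_2]$ for all large $s$. Integrating,
$$
\varepsilon\le v(r_2)\le s\,(r_s/r_2)^{3/4}\longrightarrow0\qquad(s\to\infty). \tag{13}
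$$
Minimal spheres are the roots of $\gamma=1/2$, and $\gamma$ vanishes at the center and at infinity. The bound $\gamma\ge 3/4$ and the last inequality in (12) therefore prove (c).

**A single turning point.** Suppose that $d\varepsilon/ds=0$. Then $f(\infty)=0$, so $\partial_sv>0$ everywhere by (9), and $\partial_sm_\infty>0$. The second derivative satisfies
$$
(\nabla^2+5kv^4)\,\partial_s^2v=-20kv^3(\partial_sv)^2.
$$
Multiplying by $\partial_sv$ and integrating by parts gives
$$
\frac{d^2\varepsilon}{ds^2}\;\partial_sm_\infty=-20\int_0^\infty kv^3(\partial_sv)^3r^2\,dr<0 .
$$
Every stationary point of $\varepsilon$ is thus a non-degenerate maximum, and there can be at most one. Since $\varepsilon\to0$ at both ends of the curve, (a) follows.

**The range of the energy.** Let $\rho'(0)=0$, and suppose that $E$ stays bounded as $s\to\infty$. As $E$ increases, $m_\infty/\varepsilon$ then lies between two positive constants.

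Given $\eta>0$, choose $r_3\le1$ with $|k'|\le\eta k$ on $[0,r_3]$. There $kY=um'$ and $u\le C\varepsilon$. Beyond $r_3$ we have $v\le C_\eta\varepsilon$, and $\int r^3|dk|$ is finite. Equation (6) gives
$$
3\varepsilon m_\infty\le C\eta\,\varepsilon m_\infty+C_\eta\varepsilon^6 .
$$
For small $\eta$ this contradicts (13). Hence $E\to\infty$, which completes the proof of (b).

### C. Layered stars

Smoothness and monotonicity alone do not limit the number of branches.

**Theorem 2.** *For every $N$ there is a smooth, compactly supported, non-increasing $\rho$ for which $\lambda(s)$ has at least $2^N-1$ turning points, and an amplitude at which (1) has at least $2^N$ non-critical solutions. These solutions persist under all small perturbations of $\rho$, spherical or not.*

Let $k_1=\exp[-1/(1-r^2)]$ for $r<1$, and $k_1=0$ otherwise. By Theorem 1, its function $\varepsilon_1(s)$ rises from zero to a maximum and returns to zero. Given any smooth, compactly supported, non-increasing $k$ with function $\varepsilon(s)$, we add a small core,
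$$
k^\tau(r)=k(r)+b^{-4}\tau^{-2}k_1(r/\tau),\qquad b,\tau>0.
$$
We claim that for each $s$
$$
\varepsilon^\tau(s)\to\varepsilon(\sigma),\qquad \sigma=b\,\varepsilon_1(s/b),\qquad\text{as }\tau\to0. \tag{14}
$$

In the variable $r/\tau$, the coefficient inside the core tends to $b^{-4}k_1$. Hence $p(\tau)\to\sigma$ and $m(\tau)=O(\tau)$. Outside the core,
$$
v(r)=p(\tau)+\frac{m(\tau)}r-\int_\tau^rkv^5\,t\,(1-t/r)\,dt .
$$
Let $d(r)$ be the absolute difference between $v$ and the solution of (3) for $k$ with central value $\sigma$. Both are bounded, so
$$
d(r)\le o(1)+\frac{C\tau}{r}+C\int_\tau^rk(t)\,t\,d(t)\,dt.
$$
Gronwall's inequality shows that the integral tends to zero uniformly in $r$, which proves (14).

Suppose now that, for some constant $e$, $\varepsilon-e$ has strictly alternating signs at $s_0<\dots<s_n$. Choose $b$ with $b\max\varepsilon_1>s_n$. As $s$ grows, $\sigma$ passes through $s_0,\dots,s_n$ and then back through $s_{n-1},\dots,s_0$. For small $\tau$, $\varepsilon^\tau-e$ therefore changes sign at least $2n$ times.

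Starting from $k=k_1$ and $n=2$, we reach $2^N$ sign changes, and hence $2^N-1$ turning points. By Sard's theorem we may move $e$ slightly to a regular value. The solutions with $\lambda=e^4$ then have no spherical zero mode.

It remains to exclude a zero mode $\phi(r)$ with angular number $l\ge1$. Such a mode is $O(r)$ at the center and $O(r^{-2})$ at infinity. The function $\chi=-v'>0$ satisfies $(\nabla^2-2/r^2+5kv^4)\chi=k'v^5$. Integrating by parts, we obtain
$$
[2-l(l+1)]\int_0^\infty\phi^2dr=\int_0^\infty\Big\{\chi^2\big[(\phi/\chi)'\big]^2+|k'|\,v^5\phi^2/\chi\Big\}r^2dr .
$$
The left side is non-positive, and the right side is positive unless $\phi=0$. The solutions are therefore non-critical, and they persist by Sec. II.

### D. Stars with a central cusp

We next take $k=1-r^\alpha$ for $r<1$, and $k=0$ otherwise. Theorem 1 applies when $\alpha\ge1$.

**Theorem 3.** *(a) If $0<\alpha\le1/2$, then (1) has exactly one solution for all sufficiently small $\lambda$.*

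*(b) If $0<\alpha<1/2$, there is an amplitude at which (1) has infinitely many solutions, and the solution curve has infinitely many critical points.*

The exponent $1/2$ is known as the threshold for towers of concentrating solutions in the prescribed scalar curvature problem, from work of Chen and Lin [15]. In (b) we count intersections with a singular solution, as is done for supercritical equations [8,16].

Put $y=\sqrt r\,v$ and $y_0=20^{-1/4}$. Both parts rest on one estimate. Suppose that $R\le1$, $r_0\le R^2$, $y(r_0)=y_0$, and $y\le y_0$ on $[r_0,R]$. We claim that
$$
r_0^{\alpha-1/2}\le C_R\,\big[v(R)+r_0^{1/6}\big], \tag{15}
$$
with $C_R$ independent of $s$.

To see this, set $\bar v=r_0^{1/6}r^{-2/3}+v(R)\,r^{-1/3}$. It satisfies $\nabla^2\bar v=-2\bar v/(9r^2)$, and $\bar v\ge v$ at both ends of $[r_0,R]$. On this interval $kv^4\le2/(9r^2)$, so $\nabla\cdot[\bar v^2\nabla(v/\bar v)]\ge0$. Hence $v\le\bar v$.

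We use this bound to integrate $m'$ outward from $r_0$ and $p'$ inward from $R$, up to $t=\sqrt{r_0}$. Since $m\le u$, $p\le v$ and $v(R)\le R^{-1/2}$,
$$
\begin{aligned}
m(t)&\le C\big[r_0^{1/2}+v(R)^5t^{4/3}\big]\le C_R\,r_0^{1/2},\\
p(t)&\le v(R)+C\big[r_0^{5/6}t^{-4/3}+v(R)^5\big]\le C_R\big[v(R)+r_0^{1/6}\big].
\end{aligned}
$$
On the other hand, $v$ decreases, so $Y\ge y_0^6/8$ on $[r_0/2,r_0]$. By (5), $m(t)p(t)$ is at least a positive constant times $r_0^\alpha$. This proves (15).

**Part (a).** Suppose that there are solutions with $\varepsilon\to0$ for which $y$ reaches $y_0$ inside the star. Equation (6) gives $(\varepsilon+m_\infty)^6=v(1)^6\le C\varepsilon m_\infty$, so $m_\infty\to0$ and $v(1)\to0$. Since $y\le\varepsilon+m_\infty/\sqrt r$ for $r\le1$, the last radius $r_0<1$ with $y=y_0$ tends to zero. This contradicts (15) with $R=1$.

For small $\lambda$, every solution therefore has $5kv^4<1/(4r^2)$. The difference $w$ of two distinct solutions would satisfy $\int|\nabla w|^2<\int w^2/(4r^2)$, contrary to Hardy's inequality. One solution exists, because $\varepsilon\to0$ as $s\to0$.

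**Part (b).** Let a dot denote $d/d\ln r$. Then $mp=y^2/4-\dot y^2$, and (5) gives, uniformly in $s$,
$$
ky^4\le\tfrac34,\qquad 0\le3mp-kY\le Cr^\alpha\quad(r\le\tfrac12). \tag{16}
$$
Together with $0\le m\le u$, this yields a sequence $s_n\to\infty$ along which $v$ converges, locally in $C^1$ on $(0,\infty)$, to a solution $v_*$.

By (7), each of these solutions has $y>y_0$ at a radius of order $s_n^{-2}$. The argument for (a) then shows that $\varepsilon_*=v_*(\infty)=\lim\varepsilon(s_n)$ is positive. Since $\alpha<1/2$, (15) also bounds from below, in terms of $R$ alone, the last radius in $(0,R]$ at which $y\ge y_0$. Hence there are radii $r_j\to0$ with $\sqrt{r_j}\,v_*(r_j)\ge y_0$. As $v_*$ is monotone, it diverges at the center.

A subsequence of the functions $\sqrt{r_j}\,v_*(r_jr)$ converges to a non-zero solution $V$ of $\nabla^2V+V^5=0$ on $r>0$. By (16) it satisfies $\dot y^2=y^2/4-y^6/3$. This is the homoclinic orbit of $\ddot y=y/4-y^5$, so $V=(3\delta^2)^{1/4}(\delta^2+r^2)^{-1/2}$ for some $\delta>0$.

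The form $\int(|\nabla\phi|^2-5V^4\phi^2)$ is negative for $\phi=V$, and hence for a radial cutoff of $V$ supported in a shell. It follows that $\int(|\nabla\phi|^2-5kv_*^4\phi^2)$ takes negative values on each of infinitely many disjoint shells.

Along $s_n$, the difference $v-v_*$ solves a linear equation whose potential converges locally uniformly to $5kv_*^4$. By Sturm's theorem it has a zero in any given one of these shells once $n$ is large. Thus the number $Z(s)$ of zeros of $v-v_*$ satisfies $Z(s_n)\to\infty$.

The zeros are simple, and they stay away from the center, locally uniformly in $s$. Outside the star $v-v_*=\varepsilon-\varepsilon_*+\text{const}/r$. So $Z$ is finite, and it is constant on every interval on which $\varepsilon(s)\ne\varepsilon_*$. Therefore $\varepsilon(s)=\varepsilon_*$ for an unbounded set of $s$. These values give infinitely many solutions with $\lambda=\varepsilon_*^4$, and Rolle's theorem places a critical point between any two of them.

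## IV. Results without symmetry

We return to the general setting of Sec. II and write $k_0=\operatorname{ess\,sup}k$. For the second solution we require a point $x_0$ near which
$$
k(x)\ge k_0-o\big(\operatorname{dist}(x,x_0)^{1/2}\big). \tag{17}
$$
This holds for every density that is Hölder continuous with exponent greater than $1/2$. It also holds for a constant-density body of any shape with non-empty interior.

**Theorem 4.** *There is an amplitude $0<\lambda_c<\infty$ with the following properties.*

*(a) There is no solution for $\lambda>\lambda_c$. For $\lambda<\lambda_c$ there is a smallest solution $\psi_\lambda$, and it is non-critical.*

*(b) At $\lambda_c$ there is exactly one solution. It is critical, and the nearby solutions form a quadratic fold.*

*(c) If (17) holds, there is a second solution for every $0<\lambda<\lambda_c$. Its maximum is at least a positive constant times $\lambda^{-1/4}$, and for small $\lambda$ it contains an outer trapped sphere.*

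Theorem 3(a) with $\alpha=1/2$ shows that (c) is false if $o$ is replaced by $O$ in (17).

### A. The lower branch and the critical point

For $\psi\ge1$ the function $F(\psi)+7a\psi$ is non-decreasing. Consider the iteration
$$
(-\nabla^2+7a)\psi_{n+1}=F(\psi_n)+7a\psi_n,\qquad\psi_0=1,
$$
with $\psi_n\to1$ at infinity. It increases and stays below every supersolution that is at least one. If a bounded such supersolution exists, the iteration converges to the smallest solution.

For small $\lambda$, $1+T(a+k)$ is a supersolution. A solution for one amplitude is a supersolution for all smaller ones. Testing (1) with $w^2/\psi$ gives $\lambda\int kw^2\le\|w\|^2$ for all $w\in C_c^\infty$, which bounds $\lambda$. The solvable amplitudes thus form an interval with a finite endpoint $\lambda_c>0$, and $\psi_\lambda$ increases with $\lambda$.

For a solution $\psi$ define
$$
\mu=\inf_{w\in H}\frac{\|w\|^2+7\int a\psi^{-8}w^2}{5\lambda\int k\psi^4w^2}.
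$$
By compactness the infimum is attained by a ground state $\theta>0$, unique up to a factor. If $\mu>1$, the form $Q(w)=\|w\|^2-\int F'(\psi)w^2$ is coercive and $\psi$ is non-critical.

Take $\lambda<\lambda'<\lambda_c$ and $w=\psi_{\lambda'}-\psi_\lambda\ge0$. Since $F$ is convex,
$$
-\nabla^2w-F'(\psi_\lambda)w\ge(\lambda'-\lambda)\,k\psi_{\lambda'}^5 .
$$
Testing with $\theta$ gives $(\mu-1)\int k\psi_\lambda^4\,\theta w>0$. Hence $\mu>1$, which proves (a).

Next let $\phi=\psi_\lambda-1$. Combining $Q(\phi)\ge0$ with $\|\phi\|^2=\int F(\psi_\lambda)\phi$ gives
$$
\lambda\int k\psi_\lambda^4\,\phi\,(4\phi-1)\le8\int a .
$$
So $\lambda\int k\psi_\lambda^6$, and then $\|\phi\|$, are bounded independently of $\lambda$. The monotone limit $\psi_c$ at $\lambda_c$ is a weak solution with $\psi_c-1\in H$, and hence a solution by Sec. II.

In the limit $\mu\ge1$. If $\mu>1$, the solution would persist beyond $\lambda_c$. Thus $\mu=1$, and $\theta$ spans the kernel of the linearized equation.

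If $\psi_c+w$ is any solution at $\lambda_c$, testing with $\theta$ gives
$$
\int\big[F(\psi_c+w)-F(\psi_c)-F'(\psi_c)w\big]\theta=0.
$$
By strict convexity, $w=0$ almost everywhere on the set $a+k>0$. Then $w$ is harmonic and decays, so it vanishes.

Finally, $\int k\psi_c^5\theta>0$, so the $\lambda$-derivative of the equation is transverse to the range of its linearization. By the implicit function theorem the nearby solutions form a single smooth curve. Expanding and testing with $\theta$, as in [4], gives
$$
\psi=\psi_c+t\theta+O(t^2),\qquad \lambda=\lambda_c-\frac{\int F''(\psi_c)\theta^3}{2\int k\psi_c^5\theta}\,t^2+O(t^3).
$$
Both integrals are positive, which proves (b).

### B. The second solution

Fix $\lambda<\lambda_c$ and abbreviate $\psi=\psi_\lambda$, $\kappa=\lambda k$ and $\kappa_0=\lambda k_0$. With $w_+=\max(w,0)$, consider the $C^1$ functional on $H$
$$
I(w)=\tfrac12\|w\|^2-\tfrac16\int\kappa\big[(\psi+w_+)^6-\psi^6-6\psi^5w_+\big]+\int\Phi(w_+),
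$$
where $\Phi(0)=0$ and $\Phi'(t)=a[\psi^{-7}-(\psi+t)^{-7}]$. Note that $0\le\Phi'(t)\le a\min(1,7t)$.

A stationary point satisfies $-\nabla^2w=F(\psi+w_+)-F(\psi)$. Testing with $w-w_+$ shows that $w\ge0$, so $\psi+w$ solves (1). We need a stationary point other than zero.

Near the origin,
$$
I(w)=\tfrac12Q(w_+)+\tfrac12\|w-w_+\|^2+O(\|w\|^3).
$$
Since $Q$ is coercive, $I$ has a positive lower bound on a small sphere in $H$.

Let $S$ be the sharp constant in the Euclidean inequality $S\|w\|_{L^6}^2\le\|w\|^2$, and set $c_*=\tfrac13S^{3/2}\kappa_0^{-1/2}$. In normal coordinates at $x_0$, let $U$ be a fixed cutoff times $(3\delta^2/\kappa_0)^{1/4}(\delta^2+r^2)^{-1/2}$. The metric is Euclidean up to $O(r^2)$, and the standard estimates [10] as $\delta\to0$ read
$$
\|U\|^2=3c_*+O(\delta),\qquad \kappa_0\!\int U^6=3c_*+O(\delta^2),\qquad \int U^2=O(\delta).
$$
Rescaling by $\delta$ and using (17) gives
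$$
\int(\kappa_0-\kappa)U^6=o(\delta^{1/2}),\qquad \int\kappa U^5\ge b\,\delta^{1/2}
$$
for some $b>0$. All terms in the expansion of the bracket in $I$ are non-negative. Keeping those of degrees five and six, and using $\psi\ge1$, we find
$$
I(tU)\le3c_*\Big(\frac{t^2}2-\frac{t^6}6\Big)-b\,t^5\delta^{1/2}+(t^2+t^6)\,o(\delta^{1/2}).
$$
For small $\delta$ this is negative at large $t$, and its supremum over $t\ge0$ is less than $c_*$. The mountain-pass lemma without a compactness assumption [10] then provides $w_n$ with
$$
I'(w_n)\to0,\qquad I(w_n)\to c,\qquad 0<c<c_*.
$$

This sequence is bounded, because
$$
\begin{aligned}
I(w)-\tfrac13I'(w)w&\ge\tfrac16\|w\|^2+\tfrac16\int\kappa\,(w_+^6-5\psi^4w_+^2)-\tfrac13\int aw_+\\
&\ge\tfrac16\|w\|^2-C\,(1+\|w\|).
\end{aligned}\tag{18}
$$
Here $C$ is independent of $\lambda$, since $\psi\le\psi_c$. A subsequence converges weakly and almost everywhere, and its limit $w$ is a stationary point.

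Suppose that $w=0$. The $\Phi$-term and the matter terms of degree below six then tend to zero by compactness, in both $I(w_n)$ and $I'(w_n)w_n$. Hence $\|w_n\|^2$ and $\int\kappa\,(w_n)_+^6$ both tend to $3c$.

For every $\eta>0$, functions supported in a fixed compact set satisfy Aubin's inequality [17],
$$
\|\phi\|_{L^6}^2\le(S^{-1}+\eta)\|\phi\|^2+C_\eta\|\phi\|_{L^2}^2 .
$$
We apply it to $w_n$ times a cutoff that equals one wherever $\kappa>\eta$, and use $w_n\to0$ in $L^2_{\rm loc}$. Letting $\eta\to0$ gives $3c\le\kappa_0S^{-3}(3c)^3$, that is, $c\ge c_*$. This is a contradiction, so $\Psi=\psi+w$ is a second solution.

Since $w\ge0$ and $-\nabla^2w\le5\lambda k\Psi^4w$, we also have
$$
5\lambda\,(\max\Psi)^4\,\sup Tk\ge1, \tag{19}
$$
which is the stated lower bound.

### C. Trapped spheres at small amplitude

Take any sequence $\lambda\to0$ and put $v=\lambda^{1/4}\Psi$. By (18) and $c_*\propto\lambda^{-1/2}$, the functions $v-\lambda^{1/4}$ are bounded in $H$. By (19), $\max v$ is bounded away from zero. After passing to a subsequence, there are two cases.

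If $\max v$ stays bounded, we use
$$
v=\lambda^{1/4}+T\big(kv^5+\lambda^{1/4}a\Psi^{-7}\big).
$$
A subsequence converges uniformly, and locally in $C^1$, to a non-zero function $V=T(kV^5)$.

If $\max v\to\infty$, we divide $v$ by its maximum and magnify normal coordinates about the maximum point by $(\max v)^2$. This leaves the Dirichlet integral and the $L^6$ norm unchanged. A subsequence converges locally in $C^1$ to a function $V\ge0$ in the space $H$ of flat $\mathbb R^3$. It satisfies $V(0)=1$ and $\nabla^2V+k_\infty V^5=0$, where $0\le k_\infty\le k_0$ is a weak limit of the coefficients. The Kelvin transform of $V$ lies in $H$ and solves an equation of the same type. By fact 3 of Sec. II and the maximum principle, it is $C^1$ and positive at the origin.

In both cases $V=\beta/r+o(1/r)$ and $\partial_rV=-\beta/r^2+o(r^{-2})$, with $\beta>0$. The outward null expansions of a surface with conformal unit normal $\tilde n$ and conformal mean curvature $\tilde H$ are
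$$
\Psi^{-2}\Big[\tilde H+4\,\tilde n\cdot\nabla\ln v\pm\Psi^{-4}\tilde A_{ij}\tilde n^i\tilde n^j\Big].
$$
Fix a large coordinate sphere of radius $L$ in the limit space. In the units of that space, the sum of the first two terms converges to $-2/L+o(1/L)<0$. The last term tends to zero, because $\Psi\to\infty$ on the sphere. The sphere is therefore outer trapped along the subsequence. Since the original sequence was arbitrary, this completes the proof of Theorem 4.

## V. Summary and Discussion

The non-uniqueness that BMP found for a constant-density star is a general property of the Hamiltonian constraint with unscaled matter. The critical solution assumed in [2,4] always exists and is always a quadratic fold, which proves the conjecture of BMP for the families $\lambda\rho$. For smooth densities a second solution exists at every subcritical amplitude, and it contains trapped spheres when the amplitude is small. The regularity needed for this is sharp.

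The number of solutions does depend on the profile. It is exactly two for spherical stars with $\rho^{-1/4}$ convex, but it exceeds any given bound on suitable open sets of densities. For numerical work, Theorem 1 offers a remedy within its class. If one prescribes the ADM energy and treats the amplitude as unknown, the solution is unique, and it passes smoothly through the fold.

We have not determined the exact count for non-spherical stars or for the cusps with $1/2<\alpha<1$. Without symmetry, we have not shown that the second solutions form a connected curve. Our results concern the Hamiltonian constraint with matter, and we make no claim about the vacuum five-equation system of [1].

## References

[1] H. P. Pfeiffer and J. W. York, Phys. Rev. Lett. **95**, 091101 (2005), gr-qc/0504142.

[2] T. W. Baumgarte, N. Ó Murchadha and H. P. Pfeiffer, Phys. Rev. D **75**, 044009 (2007), gr-qc/0610120.

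[3] J. W. York, in *Sources of Gravitational Radiation*, edited by L. Smarr (Cambridge University Press, 1979).

[4] D. M. Walsh, Class. Quantum Grav. **24**, 1911 (2007), gr-qc/0610129.

[5] M. Holst and V. Kungurtsev, Phys. Rev. D **84**, 124038 (2011), arXiv:1107.0262.

[6] L. Ma and J. Wei, J. Math. Pures Appl. **99**, 174 (2013).

[7] B. Premoselli, Calc. Var. Partial Differential Equations **53**, 29 (2015), arXiv:1307.2416.

[8] D. D. Joseph and T. S. Lundgren, Arch. Rational Mech. Anal. **49**, 241 (1973).

[9] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **58**, 207 (1975).

[10] H. Brezis and L. Nirenberg, Comm. Pure Appl. Math. **36**, 437 (1983).

[11] M. Cantor and D. Brill, Compositio Math. **43**, 317 (1981); D. Maxwell, Commun. Math. Phys. **253**, 561 (2005).

[12] R. Bartnik, Comm. Pure Appl. Math. **39**, 661 (1986).

[13] H. Brezis and T. Kato, J. Math. Pures Appl. **58**, 137 (1979).

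[14] W. Chen, C. Li and B. Ou, Comm. Pure Appl. Math. **59**, 330 (2006).

[15] C.-C. Chen and C.-S. Lin, Comm. Partial Differential Equations **24**, 785 (1999).

[16] Y. Miyamoto, J. Math. Pures Appl. **102**, 672 (2014); K. Kumagai, arXiv:2507.06760.

[17] T. Aubin, J. Differential Geom. **11**, 573 (1976).
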